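\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the Ding--Jost--Li--Wang theorem\\
on the equation $\Delta u=8\pi-8\pi he^u$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a positive smooth function $h$ on a compact Riemann surface $M$ of area
one, Ding, Jost, Li and Wang found a local condition under which
$$
J(u)=\frac12\int_M|\nabla u|^2+8\pi\int_M u-8\pi\log\int_M he^u
$$
has a minimizer. We give a short, self-contained proof of their theorem.
The neck analysis is replaced by the inequality $se^s\ge-1$, and the glued
test functions by a single global formula. No sharp functional inequality
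is assumed.
\end{abstract}

\section{Introduction and main result}

Throughout, $(M,ds^2)$ is a compact Riemann surface of area $1$ with Gauss
curvature $K$, and $h$ is a positive smooth function on $M$. The solvability of
\begin{equation}\label{eq}
\Delta u=8\pi-8\pi he^u
\end{equation}
is a question that goes back to Kazdan and Warner ([KW]). On the round sphere
it is Nirenberg's problem of prescribing the Gauss curvature ([CD], [CY]). On a
torus, equations of this type describe limits of vortex condensates in
Chern--Simons--Higgs theory ([T]). Up to additive constants, the solutions of
\eqref{eq} are the critical points of
$$
J(u)=\frac12\int_M|\nabla u|^2+8\pi\int_M u-8\pi\log\int_M he^u
$$
on the Sobolev space $L^2_1(M)$.

We reprove the two main results of Ding, Jost, Li and Wang ([DJLW]). The first
is the Moser--Trudinger inequality (see also [M], [Fo]), which says that $J$ is
bounded below.

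\begin{theorem}\label{MT}
There is a constant $C_M$, depending only on $(M,ds^2)$, such that
$$
\int_M e^u\le C_M\exp\Big(\frac1{16\pi}\int_M|\nabla u|^2\Big)
$$
for all $u\in L^2_1(M)$ of mean zero.
\end{theorem}

The second involves the Green function $G(\cdot,p)$, normalized by
\begin{equation}\label{green}
\Delta G(\cdot,p)=8\pi-8\pi\delta_p,\qquad \int_M G(\cdot,p)=0.
\end{equation}
In normal coordinates $(x_1,x_2)$ at $p$, with $r=|x|$, write
\begin{equation}\label{expansion}
G(x,p)=-4\log r+A(p)+b_1x_1+b_2x_2+O(r^2)
\end{equation}
and $\nabla h(p)=(k_1,k_2)$. Put
\begin{align*}
Q(p)&=\Delta h(p)+2(b_1k_1+b_2k_2)+\big(8\pi+b_1^2+b_2^2-2K(p)\big)h(p),\\
\Lambda&=-8\pi-8\pi\log\pi-4\pi\max_M\,(A+2\log h).
\end{align*}

\begin{theorem}[{[DJLW], Theorem 1.2}]\label{main}
If $Q(p_0)>0$ at some maximum point $p_0$ of $A+2\log h$, then $J$ attains its
infimum on $L^2_1(M)$, and \eqref{eq} has a smooth solution.
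\end{theorem}

\begin{remark}
Since $Q/h=\Delta\log h+8\pi-2K+|(b_1,b_2)+\nabla\log h|^2$, it is enough to
have $\Delta\log h+8\pi-2K>0$ at $p_0$.
\end{remark}

We keep the plan of [DJLW]. The first step shows that $\inf J\ge\Lambda$ unless
$J$ has a minimizer. The second step finds a function with $J<\Lambda$.

In [DJLW], the first step divides the Dirichlet integral of a blowing up
sequence among a bubble, a neck and an exterior region. The exterior is
controlled by the Brezis--Merle estimate and the neck by the maximum principle.
The second step glues a bubble to the Green function at a carefully chosen
radius. Among the later treatments, which reach more general $h$, Sun and
J.~Zhu ([SZ1]) handle the neck by a capacity estimate, and X.~Zhu ([Z]) by a
localized maximum principle. Chen and Lin ([ChL]) obtain sharp pointwise
asymptotics of bubbling solutions. Another route is to import the constant in
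$\Lambda$ from a sharp inequality. Okikiolu ([O1]) does so for the weight
$h=e^{-A/2}$, using the logarithmic Hardy--Littlewood--Sobolev inequality.
In recent work on Toda systems, Sun and X.~Zhu ([SZ2]) combine the sharp
Moser--Trudinger and Brezis--Merle estimates with Onofri's inequality on a
fixed disc. They also shorten the second step by keeping the smooth part of
the Green function in the test function.

Our proof uses none of these estimates. It rests on two observations.

\begin{itemize}
\item Let $u$ be a subcritical minimizer with maximum $\lambda=u(q)$, and put
$\psi=u+\lambda-G(\cdot,q)$. Up to a harmless term, its energy is
$$
4\pi\int_M h\,e^{G(\cdot,q)-\lambda}\,\psi e^{\psi}.
$$
Since $\psi e^\psi\ge-1$, the whole complement of the bubble can be discarded,
with no information about $u$ there.

\item Let $w=e^{-G(\cdot,p)/2}$ and $t>0$. One integration by parts gives
$$
J\big(-2\log(w+t)\big)\le-8\pi-8\pi\log\int_M\frac{th}{(w+t)^2},
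$$
and $Q(p)$ comes from a Taylor expansion of this one integral.
\end{itemize}

Beyond this we need only isothermal coordinates, the existence and symmetry of
$G$, and textbook facts on Sobolev spaces and Poisson's equation.

Several ingredients have a history. The rescaling at the maximum is that of
[DJLW]. The formula for the energy of a solution in terms of $\int he^uu$ and
$\int u$ appears in [O2] and [Z], and evaluating Green's formula at the maximum
is a common device in blow-up analysis. Bounding the negative part of an entropy
by an integrable weight is familiar from kinetic theory. Composing a radial
profile with a Green function is Hersch's harmonic transplantation ([He]), which
Flucher ([Fl]) applied to the Moser--Trudinger problem on plane domains. To our
knowledge, the two observations above have not been used for
Theorem~\ref{main} before. Lemmas~\ref{sub} and~\ref{liouville} are known, and
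we prove them so that the argument is complete.

\section{The lower bound}

The aim of this section is the following alternative.

\begin{proposition}\label{alt}
Either $J$ attains its infimum on $L^2_1(M)$, or $\inf J\ge\Lambda$.
\end{proposition}

We write $d$ for the distance on $M$ and $\Delta_0$ for the Euclidean Laplacian.
Constants $C$ depend only on $(M,ds^2)$ and $h$. We use three standard properties
of $G$, which are verified in Section~4.

\begin{description}
\item[(G1)] In an isothermal chart, where $ds^2=e^{\sigma}|dz|^2$, the function
$H(z,z')=G(z,z')+4\log|z-z'|$ is smooth in both variables. On $M\times M$,
$$
G\ge-C,\qquad e^{G}\le Cd^{-4},\qquad |\nabla G|\le Cd^{-1}.
$$
\item[(G2)] For smooth $f$ and $p\in M$,
$$
8\pi\Big(f(p)-\int_Mf\Big)=-\int_M G(\cdot,p)\,\Delta f
=\int_M\nabla G(\cdot,p)\cdot\nabla f .
$$
\item[(G3)] Each $p$ is the origin of an isothermal chart in which
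$\nabla h(0)=(k_1,k_2)$ and the functions $\sigma$ and $H_p=H(\cdot,0)$ satisfy
\begin{align*}
\sigma(0)&=0, & \nabla\sigma(0)&=0, & \Delta_0\sigma(0)&=-2K(p),\\
H_p(0)&=A(p), & \nabla H_p(0)&=(b_1,b_2), & \Delta_0H_p(0)&=8\pi .
\end{align*}
\end{description}

For $0<\beta<1$ consider the subcritical functional
$$
J_\beta(u)=\frac1{2\beta}\int_M|\nabla u|^2+8\pi\int_Mu-8\pi\log\int_Mhe^u .
$$
Like $J$, it is unchanged when a constant is added to $u$.

\begin{lemma}\label{sub}
$J_\beta$ has a smooth minimizer $u_\beta$, which satisfies
\begin{equation}\label{EL}
\Delta u_\beta=8\pi\beta\,(1-he^{u_\beta}),\qquad\int_Mhe^{u_\beta}=1 .
\end{equation}
\end{lemma}

\begin{proof}
We first prove Aubin's inequality ([A1]), by the duality argument of [CaL] and
[O1]: if $0<\gamma<1$ and $\int_Mu=0$, then
\begin{equation}\label{aubin}
\log\int_Me^u\le\frac1{16\pi\gamma}\int_M|\nabla u|^2+C_\gamma .
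\end{equation}
By density and Fatou's lemma we may take $u$ smooth. Let $\rho=e^u/\int_Me^u$,
and solve $\Delta v=8\pi(1-\rho)$ with $\int_Mv=0$. By (G2),
$v(x)=\int_MG(\cdot,x)\rho$. Jensen's inequality and (G1) give, for every $x$,
$$
\frac\gamma2v(x)-\int_M\rho\log\rho
=\int_M\rho\log\frac{e^{\gamma G(\cdot,x)/2}}{\rho}
\le\log\int_Me^{\gamma G(\cdot,x)/2}\le C_\gamma .
$$
Since $\int_M|\nabla v|^2=8\pi\int_M\rho v$, we also have
$$
\int_M\rho u=\frac1{8\pi}\int_M\nabla u\cdot\nabla v
\le\frac1{16\pi\gamma}\int_M|\nabla u|^2+\frac\gamma2\int_M\rho v .
$$
As $\log\int_Me^u=\int_M\rho u-\int_M\rho\log\rho$, these two estimates give
\eqref{aubin}.

Taking $\gamma\in(\beta,1)$, we see that a minimizing sequence for $J_\beta$ of
mean zero is bounded in $L^2_1(M)$. A subsequence converges weakly and almost
everywhere. Its exponentials are bounded in $L^2$ by \eqref{aubin}, so they
converge in $L^1$, and the limit is a minimizer. After adding a constant, it
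solves \eqref{EL} weakly. By \eqref{aubin} the right side of the equation lies
in every $L^m$, $m<\infty$, so the solution is smooth.
\end{proof}

\begin{lemma}\label{identity}
Let $u=u_\beta$ and $\lambda=\max_Mu=u(q)$. Then $|\nabla u|\le Ce^{\lambda/2}$
on $M$, and
\begin{equation}\label{key}
J_\beta(u)=4\pi\int_Mhe^u\big(u+\lambda-\beta G(\cdot,q)\big).
\end{equation}
\end{lemma}

\begin{proof}
By (G2) and \eqref{EL},
\begin{equation}\label{rep}
u(x)=\int_Mu+\beta\int_MG(\cdot,x)\,he^u .
\end{equation}
Differentiate, and split the integral at distance $\eps=e^{-\lambda/2}$ from $x$.
Using $he^u\le Ce^\lambda$ inside and $\int_Mhe^u=1$ outside, we get
$$
|\nabla u(x)|\le C\int_M\frac{he^u}{d(\cdot,x)}
\le C(e^\lambda\eps+\eps^{-1})=2Ce^{\lambda/2}.
$$
Multiplying \eqref{EL} by $u$ gives
$\int_M|\nabla u|^2=8\pi\beta(\int_Mhe^uu-\int_Mu)$. Hence
$J_\beta(u)=4\pi(\int_Mhe^uu+\int_Mu)$. Now substitute for $\int_Mu$ from
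\eqref{rep} with $x=q$, and use $\int_Mhe^u=1$.
\end{proof}

The next lemma is a special case of the classification of Chen and Li ([CL]).
The holomorphic function in its proof is classical, and was used for the same
purpose by Hang and Wang ([HW]). The gradient bound makes the argument short.

\begin{lemma}\label{liouville}
Let $a>0$, and let $U$ be a Lipschitz weak solution of $\Delta_0U=-8\pi ae^U$
on $\R^2$ with $U\le U(0)=0$ and $\int_{\R^2}e^U<\infty$. Then
$U(y)=-2\log(1+\pi a|y|^2)$.
\end{lemma}

\begin{proof}
The function $U$ is smooth. Both $\nabla U$ and $\Delta_0\nabla U$ are bounded,
so $\nabla^2U$ is bounded by the interior gradient estimate for Poisson's
equation. Let $z=y_1+iy_2$ and $T=U_{zz}-\frac12U_z^2$. Since
$U_{z\bar z}=-2\pi ae^U$, we have $T_{\bar z}=0$. Being bounded, $T$ is constant.

The function $W=e^{-U/2}$ satisfies $W_{zz}=-\frac12TW$. After a rotation,
$4W_{zz}=cW$ with a real constant $c\ge0$, that is,
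$$
W_{12}=0,\qquad W_{11}-W_{22}=cW .
$$
So $W=f(y_1)+g(y_2)$, and setting $y_1=0$ shows that $g''+cg$ is constant.
If $c>0$, then $g$ is bounded. The Lipschitz function $U$ is then bounded on the
strip $|y_1|\le1$, which contradicts $\int e^U<\infty$. Hence $c=0$, and $f''$
and $g''$ equal the same constant. As $W$ has its minimum $1$ at the origin,
$W=1+\kappa|y|^2$ for some $\kappa$. The equation at the origin gives
$\kappa=\pi a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{alt}]
Take $\beta_n\uparrow1$, and write $u_n=u_{\beta_n}$ and
$\lambda_n=\max_Mu_n=u_n(q_n)$. For each $v\in L^2_1(M)$ we have
$J_{\beta_n}(u_n)\le J_{\beta_n}(v)\to J(v)$. Therefore
\begin{equation}\label{limsup}
\limsup_{n\to\infty}J_{\beta_n}(u_n)\le\inf J .
\end{equation}
Also $\lambda_n\ge-\log\int_Mh$ by \eqref{EL}.

Suppose that $\lambda_n$ is bounded along a subsequence. By
Lemma~\ref{identity}, a further subsequence of $u_n$ converges uniformly, and
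weakly in $L^2_1(M)$. Since $J\le J_{\beta_n}$, the limit minimizes $J$ by
\eqref{limsup}.

Otherwise $\eps_n=e^{-\lambda_n/2}\to0$, and we may assume $q_n\to p$. Let
$a=h(p)$. In the chart (G3) at $p$, put
$$
z_n(y)=q_n+\eps_ny,\qquad U_n(y)=u_n(z_n(y))-\lambda_n .
$$
These functions are defined on discs that exhaust $\R^2$. They satisfy
$U_n\le U_n(0)=0$, $|\nabla U_n|\le C$ by Lemma~\ref{identity}, and
$$
\Delta_0U_n=8\pi\beta_ne^{\sigma(z_n)}\big(\eps_n^2-h(z_n)e^{U_n}\big).
$$
In the variable $y$, the probability measure $he^{u_n}dV$ is
$h(z_n)e^{\sigma(z_n)}e^{U_n}dy$. Thus a subsequence of $U_n$ converges locally
uniformly to a function $U$ as in Lemma~\ref{liouville}, and
$U=-2\log(1+\pi a|y|^2)$.

Set $\psi_n=u_n+\lambda_n-G(\cdot,q_n)$. By \eqref{key} and $G\ge-C$,
\begin{equation}\label{psi}
J_{\beta_n}(u_n)\ge4\pi\int_Mhe^{u_n}\psi_n-C(1-\beta_n).
\end{equation}
Fix $R>0$ and let $B_n=z_n(\{|y|<R\})$. Since $se^s\ge-1$ for all real $s$,
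$$
he^{u_n}\psi_n=h\,\eps_n^2\,e^{G(\cdot,q_n)}\,\psi_ne^{\psi_n}
\ge-C\eps_n^2\,d(\cdot,q_n)^{-4}.
$$
For large $n$ we have $d(\cdot,q_n)\ge R\eps_n/2$ outside $B_n$, and so
\begin{equation}\label{outside}
\int_{M\setminus B_n}he^{u_n}\psi_n\ge-\frac{C}{R^2}.
\end{equation}
On $B_n$ we have $\psi_n(z_n(y))=U_n(y)+4\log|y|-H(z_n(y),q_n)$, and
$H(z_n(y),q_n)\to A(p)$ uniformly. By dominated convergence,
\begin{equation}\label{inside}
\int_{B_n}he^{u_n}\psi_n\longrightarrow
\int_{|y|<R}ae^U\big(U+4\log|y|-A(p)\big)\,dy .
\end{equation}
Combine \eqref{limsup}--\eqref{inside} and let $R\to\infty$. With the
substitution $m=\pi a|y|^2/(1+\pi a|y|^2)$, we obtain
\begin{align*}
\inf J&\ge4\pi\int_0^1\Big(2\log\frac{m}{\pi a}-A(p)\Big)\,dm\\
&=-8\pi-8\pi\log\pi-4\pi\big(A(p)+2\log h(p)\big)\ge\Lambda .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
Take $h=1$. The functional $J$ is real valued by \eqref{aubin}, so it is bounded
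below in both cases of Proposition~\ref{alt}. We may take
$C_M=\exp(-\frac1{8\pi}\inf J)$.
\end{proof}

\section{Existence theorems}

Any function with $J<\Lambda$ now gives a minimizer. This minimizer, normalized
by $\int_Mhe^u=1$, solves \eqref{eq} and is smooth as in Lemma~\ref{sub}. The
function $0$ gives the following result.

\begin{theorem}[{[DJLW], Theorem 3.1}]
If $\log\int_Mh>1+\log\pi+\frac12\max_M(A+2\log h)$, then \eqref{eq} has a smooth
solution.
\end{theorem}

For Theorem~\ref{main}, fix $p\in M$, write $G=G(\cdot,p)$, and set
$$
w=e^{-G/2},\qquad\phi_t=-2\log(w+t),\qquad I(t)=\int_M\frac{th}{(w+t)^2}
\qquad(t>0).
$$
In the chart (G3) we have $w=|z|^2e^{-H_p/2}$. So $w$ and $\phi_t$ are smooth on
$M$, and $w$ vanishes only at $p$.

\begin{proposition}\label{test}
For every $t>0$ we have $J(\phi_t)\le-8\pi-8\pi\log I(t)$.
\end{proposition}

\begin{proof}
Let $f=\phi_t-2t/(w+t)$. Then $\nabla f=-2w\nabla w/(w+t)^2$ and
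$\nabla G=-2\nabla w/w$, so $\nabla G\cdot\nabla f=|\nabla\phi_t|^2$ away from
$p$. By (G2),
$$
\int_M|\nabla\phi_t|^2=8\pi\Big(-2\log t-2-\int_M\phi_t+2\int_M\frac t{w+t}\Big).
$$
Since $\int_M\log w=0$, we have $\int_M\phi_t=-2\int_M\log(1+t/w)$. Therefore
$$
J(\phi_t)=-8\pi-8\pi\log I(t)
-8\pi\int_M\Big(\log\Big(1+\frac tw\Big)-\frac t{w+t}\Big).
$$
The last integrand is nonnegative, because $\log(1+s)\ge s/(1+s)$ for $s\ge0$.
\end{proof}

\begin{lemma}\label{taylor}
As $t\to0$,
$$
I(t)=\pi h(p)e^{A(p)/2}+\frac\pi4e^{A(p)}Q(p)\,t\log\frac1t+O(t).
$$
\end{lemma}

\begin{proof}
Fix a closed disc $|z|\le\delta$ in the chart (G3). Its complement contributes
$O(t)$. On the disc put
$$
E=e^{H_p/2},\qquad F=he^{\sigma+H_p},\qquad
\Phi(z,\tau)=\frac{F(z)}{(\tau+E(z))^2}\quad(\tau\ge0).
$$
The integrand of $I(t)$, with respect to Lebesgue measure, is
$t^{-1}\Phi(z,|z|^2/t)$. In polar coordinates with $\tau=|z|^2/t$, this gives
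$$
I(t)=\pi\int_0^{\delta^2/t}\bar\Phi(\tau)\,d\tau+O(t),
$$
where $\bar\Phi(\tau)$ is the mean of $\Phi(\cdot,\tau)$ over the circle
$|z|^2=t\tau$.

The $z$-derivatives of $\Phi$ of order at most four are $O((1+\tau)^{-2})$,
uniformly on the disc. Terms of odd degree have mean zero on circles, so Taylor's
formula in $z$ yields
$$
\bar\Phi(\tau)=\Phi(0,\tau)+\frac{t\tau}4\,\Delta_0\Phi(0,\tau)+O(t^2).
$$
Moreover $\Delta_0\Phi(0,\tau)=\Delta_0F(0)(1+\tau)^{-2}+O((1+\tau)^{-3})$.
Integrating in $\tau$, we find
$$
I(t)=\pi\frac{F(0)}{E(0)}+\frac\pi4\Delta_0F(0)\,t\log\frac1t+O(t).
$$
Finally, (G3) gives $F(0)/E(0)=h(p)e^{A(p)/2}$ and
$$
e^{-A(p)}\Delta_0F(0)=\Delta h+2\nabla h\cdot\nabla H_p
+h\big(|\nabla H_p|^2+\Delta_0H_p+\Delta_0\sigma\big)\Big|_{z=0}=Q(p).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $p=p_0$. Since $Q(p_0)>0$, Lemma~\ref{taylor} gives
$I(t)>\pi h(p_0)e^{A(p_0)/2}$ for small $t$. By Proposition~\ref{test},
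$$
J(\phi_t)<-8\pi-8\pi\log\pi-4\pi\big(A(p_0)+2\log h(p_0)\big)=\Lambda .
$$
By Proposition~\ref{alt}, $J$ has a minimizer. As noted above, it yields a smooth
solution of \eqref{eq}.
\end{proof}

\begin{remark}
The proof also gives the extension of Theorem~\ref{main} to $h\ge0$,
$h\not\equiv0$, due to Yang and Zhu ([YZ]). The only new point is that
$a=h(p)>0$ in the proof of Proposition~\ref{alt}. By Theorem~\ref{MT},
$$
8\pi\log\int_Me^{u_n}\le J_{\beta_n}(u_n)+C\le J(0)+C,
$$
so $\int_{\R^2}e^U<\infty$. If $a=0$, then $U$ is harmonic and bounded above,
hence constant, which is impossible. Our estimate \eqref{outside} uses the sign
of $h$, so we make no claim for the sign-changing case of [SZ1] and [Z].
\end{remark}

\section{The Green function in isothermal coordinates}

We verify (G1)--(G3). Equation \eqref{green} has a unique solution, and $G$ is
symmetric and integrable on $M\times M$ ([A2], Chapter 4).

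In an isothermal chart, \eqref{green} and
$\Delta_0\log|z-z'|=2\pi\delta_{z'}$ give
\begin{equation}\label{H}
\Delta_{0,z}H=8\pi e^{\sigma(z)} .
\end{equation}
By symmetry, $(\Delta_{0,z}+\Delta_{0,z'})H=8\pi(e^{\sigma(z)}+e^{\sigma(z')})$
in the sense of distributions. Hence $H$ is smooth by Weyl's lemma in four
variables. In the same way $G$ is smooth off the diagonal. Covering the diagonal
by finitely many charts gives the bounds in (G1). We also see that
$A(z)=H(z,z)+2\sigma(z)$ is smooth, so $\Lambda$ is well defined.

By (G1), $G(\cdot,p)$ has an integrable weak gradient. Testing \eqref{green}
against $f$ gives (G2).

For (G3), start with any isothermal chart centred at $p$. The substitution
$z=\alpha\zeta+\alpha'\zeta^2$ adds $2\log|\alpha+2\alpha'\zeta|$ to $\sigma$.
We can therefore choose $\alpha$ and $\alpha'$ so that $\sigma(0)=0$ and
$\nabla\sigma(0)=0$. After a rotation or reflection, the axes at $p$ agree with
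those of the normal coordinates $x$. The Christoffel symbols vanish at the
origin, so $z=x_1+ix_2+O(r^3)$ and $\log|z|=\log r+O(r^2)$. Hence
$\nabla h(0)=(k_1,k_2)$, and comparison with \eqref{expansion} gives
$H_p(0)=A(p)$ and $\nabla H_p(0)=(b_1,b_2)$. The two Laplacians come from
\eqref{H} and from $K=-\frac12e^{-\sigma}\Delta_0\sigma$.

\vspace{.2in}
\begin{center}
{\large\bf REFERENCES}
\end{center}
\footnotesize
\begin{description}

\item[{[A1]}] Aubin, T., Meilleures constantes dans le th\'eor\`eme d'inclusion
de Sobolev et un th\'eor\`eme de Fredholm non lin\'eaire pour la transformation
conforme de la courbure scalaire, J. Funct. Anal. 32 (1979), 148--174.

\item[{[A2]}] Aubin, T., Nonlinear Analysis on Manifolds. Monge--Amp\`ere
Equations, Springer-Verlag, 1982.

\item[{[CaL]}] Carlen, E. and Loss, M., Competing symmetries, the logarithmic
HLS inequality and Onofri's inequality on $S^n$, Geom. Funct. Anal. 2 (1992),
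90--104.

\item[{[CY]}] Chang, S.-Y. A. and Yang, P., Prescribing Gaussian curvature on
$S^2$, Acta Math. 159 (1987), 215--259.

\item[{[ChL]}] Chen, C.-C. and Lin, C.-S., Sharp estimates for solutions of
multi-bubbles in compact Riemann surfaces, Comm. Pure Appl. Math. 55 (2002),
728--771.

\item[{[CD]}] Chen, W. X. and Ding, W. Y., Scalar curvatures on $S^2$, Trans.
Amer. Math. Soc. 303 (1987), 365--382.

\item[{[CL]}] Chen, W. X. and Li, C., Classification of solutions of some
nonlinear elliptic equations, Duke Math. J. 63 (1991), 615--622.

\item[{[DJLW]}] Ding, W., Jost, J., Li, J. and Wang, G., The differential
equation $\Delta u=8\pi-8\pi he^u$ on a compact Riemann surface, Asian J. Math.
1 (1997), 230--248; arXiv:dg-ga/9710005.

\item[{[Fl]}] Flucher, M., Extremal functions for the Trudinger--Moser
inequality in 2 dimensions, Comment. Math. Helv. 67 (1992), 471--497.

\item[{[Fo]}] Fontana, L., Sharp borderline Sobolev inequalities on compact
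Riemannian manifolds, Comment. Math. Helv. 68 (1993), 415--454.

\item[{[HW]}] Hang, F. and Wang, X., A new approach to some nonlinear geometric
equations in dimension two, Calc. Var. Partial Differential Equations 26 (2006),
119--135.

\item[{[He]}] Hersch, J., Transplantation harmonique, transplantation par
modules, et th\'eor\`emes isop\'erim\'etriques, Comment. Math. Helv. 44 (1969),
354--366.

\item[{[KW]}] Kazdan, J. and Warner, F., Curvature functions for compact
2-manifolds, Ann. of Math. 99 (1974), 14--47.

\item[{[M]}] Moser, J., A sharp form of an inequality by N. Trudinger, Indiana
Univ. Math. J. 20 (1971), 1077--1092.

\item[{[O1]}] Okikiolu, K., Extremals for logarithmic Hardy--Littlewood--Sobolev
inequalities on compact manifolds, arXiv:math/0603717.

\item[{[O2]}] Okikiolu, K., A negative mass theorem for surfaces of positive
genus, arXiv:0810.0724.

\item[{[SZ1]}] Sun, L. and Zhu, J., Existence of Kazdan--Warner equation with
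sign-changing prescribed function, arXiv:2012.12840.

\item[{[SZ2]}] Sun, L. and Zhu, X., Existence of minimizers for critical
$\mathrm{SU}(N+1)$ Toda systems with sign-changing prescribed functions,
arXiv:2612.48248.

\item[{[T]}] Tarantello, G., Multiple condensate solutions for the
Chern--Simons--Higgs theory, J. Math. Phys. 37 (1996), 3769--3796.

\item[{[YZ]}] Yang, Y. and Zhu, X., A remark on a result of Ding--Jost--Li--Wang,
Proc. Amer. Math. Soc. 145 (2017), 3953--3959.

\item[{[Z]}] Zhu, X., Another remark on a result of Ding--Jost--Li--Wang,
arXiv:2212.09943.

\end{description}
\end{document}
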